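\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{An elementary proof of spectral instability for anharmonic oscillators\\[1ex]
Une preuve élémentaire de l'instabilité spectrale des oscillateurs anharmoniques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nous donnons une preuve élémentaire du développement asymptotique, dû à R.~Henry, des normes
des projecteurs spectraux de
\[
\CA(m,\theta)=-\frac{d^2}{dx^2}+e^{i\theta}|x|^m .
\]
Elle repose sur le signe d'un flux et sur une intégration par parties, et vaut pour tout entier
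$m\geq1$ et $0<|\theta|<\pi$.

\medskip
We give an elementary proof of R.~Henry's asymptotic expansion for the norms of the spectral
projections of $\CA(m,\theta)$ on $L^2(\R)$. The sign of a flux and an integration by parts
replace Stokes geometry, uniform approximation at turning points and stationary phase. They
also give the eigenvalue expansion which the proof needs. The argument covers every integer
$m\geq1$ and $0<|\theta|<\pi$. For odd $m$ the lower order coefficients may depend on the parity
of the index, and for $m=1$ they do.
\end{abstract}

\section{Pseudospectra and instability indices}

A perturbation of norm $\varepsilon$ moves the spectrum of a selfadjoint operator by at most
$\varepsilon$. For a non-selfadjoint operator, the region which such perturbations can reach,
called the \emph{$\varepsilon$-pseudospectrum}, may be far larger \cite{TrEm}. The sensitivity
of a simple isolated eigenvalue is measured by its \emph{instability index}, the norm of its
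spectral projection \cite{AslDav}.

We consider the \emph{anharmonic oscillators}
\begin{equation}
\CA(m,\theta)=-\frac{d^2}{dx^2}+e^{i\theta}|x|^m,\qquad m\in\{1,2,\dots\},\quad|\theta|<\pi,
\end{equation}
on $L^2(\R)$. After multiplication by $e^{-i\theta/2}$, their quadratic form is closed and
sectorial on $\{u\in H^1(\R):|x|^{m/2}u\in L^2(\R)\}$, and it defines an operator with compact
resolvent. We number the eigenvalues $\lambda_1,\lambda_2,\dots$ by increasing modulus, call
$\Pi_n$ the spectral projections, and put $\kappa_n(m,\theta)=\|\Pi_n\|$.

Davies \cite{Dav} discovered that $\kappa_n$ grows faster than every power of $n$ when
$\theta\ne0$. Davies and Kuijlaars \cite{DavKui} found the exponential rate for $m=2$. Henry
\cite{Hen1} stated complete asymptotic expansions for $m=1$, $0<|\theta|<3\pi/4$, and for
$m=2k$, $0<|\theta|<(k+1)\pi/(2k)$. He proved the even case in detail in \cite{Hen2}, leaving
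open the odd exponents $m\geq3$. His proof combines the complex WKB theorem in a canonical
domain \cite{Sib}, Olver's uniform Airy expansion \cite{Olv}, stationary phase in triple
integrals, and the eigenvalue expansion of Helffer and Robert \cite{HelRob}. For $m=2$ there is
a shorter proof, based on an exact formula for Hermite functions \cite[Appendix~B]{KSTV}.

This Note gives a proof which needs none of those four tools. As in \cite{Hen1,Hen2}, we write
$\kappa_n$ as the quotient of an integral on a complex ray by an integral on the real axis, and
we apply Laplace's method to the first. The rest comes from two observations.
\begin{itemize}
\item On the ray, the flux of an eigenfunction has a fixed sign. This reduces the eigenvalue
equation to scalar equations of first order.
\item On the real axis, the square of a solution has, to any order, an explicit primitive which
is smooth across the turning point. This gives both the norm and the quantization rule.
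\end{itemize}

The devices themselves are classical. The flux identity is the imaginary part of Hille's Green
transform \cite{Hil}. The primitive is a hypervirial identity \cite{Hir}; it generalizes the
primitive $xAi^2-Ai'^2$ of $Ai^2$ used in \cite{Hen1}, and its coefficients are found by
integrating from the turning point, like those of \cite[Chapter~11]{Olv}. We also use the formal
Riccati series of WKB theory \cite{Dun} and a variant of Prüfer's angle \cite{Pru}. Another
monotone phase was recently used by Ramond \cite{Ram} to count the eigenvalues of
$-d^2/dx^2+ix^{2k+1}$.

\section{Instability of anharmonic oscillators}

Complex conjugation gives $\kappa_n(m,-\theta)=\kappa_n(m,\theta)$, so we assume
$0<\theta<\pi$. Set
\[
\alpha=\frac{\theta}{m+2},\qquad
\xi=\Big(\frac{\sin2\alpha}{\sin\theta}\Big)^{1/m},\qquad
\mu=\frac{\sin m\alpha}{\sin\theta}.
\]
Let $p(z)=(1-z^m)^{1/2}$ be the principal root on the star-shaped domain
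$\Omega=\{z:z^m\notin[1,+\infty)\}$, and let
\[
\varphi(x)=\Im\int_0^{xe^{i\alpha}}p(z)\,dz,\qquad
I=\int_0^1p(x)\,dx=\frac{\sqrt\pi\,\Gamma(\frac1m)}{(m+2)\,\Gamma(\frac1m+\frac12)}.
\]
The sign $\sim$ denotes an asymptotic expansion to all orders, and $\ell=\ell(n)\in\{0,1\}$ is
the residue of $n$ modulo $2$. We begin with the complex Airy operator.

\begin{theorem}\label{airy}
Let $m=1$ and $0<\theta<\pi$. There are real sequences $(\beta_{j,0})_{j\geq1}$ and
$(\beta_{j,1})_{j\geq1}$ such that, as $n\to+\infty$,
\[
e^{-C(\theta)(n-1/2)}\kappa_n(1,\theta)\sim
\frac{K(\theta)}{\sqrt n}\Big(1+\sum_{j\geq1}\beta_{j,\ell}\,n^{-j}\Big),
\]
where
\[
C(\theta)=\pi\mu^{3/2}\sin\theta,\qquad K(\theta)=\frac1{\mu^{1/4}\sqrt{6\sin\theta}}.
\]
Moreover $\beta_{1,1}-\beta_{1,0}=-2C(\theta)/(3\pi^2)\neq0$.
\end{theorem}

Here $\mu=|1-\xi e^{i\theta/3}|$ is the number $m_\theta$ of \cite[Theorem~2.1]{Hen1}, and the
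rate $C(\theta)$ is the one found there. That statement, in its arXiv version, needs two
corrections: its prefactor must be multiplied by $\sqrt2$, and a single sequence of coefficients
cannot serve for both parities of $n$. The main theorem is the following.

\begin{theorem}\label{main}
Let $m\geq1$ be an integer and $0<\theta<\pi$. There are $K(m,\theta)>0$ and real sequences
$(\beta_{j,0})_{j\geq1}$ and $(\beta_{j,1})_{j\geq1}$ such that, as $n\to+\infty$,
\begin{equation}\label{expansion}
e^{-\rho n}\kappa_n(m,\theta)\sim
\frac{K(m,\theta)}{\sqrt n}\Big(1+\sum_{j\geq1}\beta_{j,\ell}\,n^{-j}\Big),
\qquad \rho=\frac{\pi\varphi(\xi)}{I}>0.
\end{equation}
If $m$ is even, then $\beta_{j,0}=\beta_{j,1}$ for all $j$.
\end{theorem}

For $m=2k$ we have
\[
\xi^{2k}=\frac{\tan2\alpha}{\sin2k\alpha+\cos2k\alpha\,\tan2\alpha},\qquad
\rho=\frac{2(k+1)\sqrt\pi\,\Gamma(\frac{k+1}{2k})\,\varphi(\xi)}{\Gamma(\frac1{2k})},
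\]
so this is \cite[Theorem~2.2]{Hen1}, with a wider range of $\theta$ when $k\geq2$.

\medskip
We prove the two theorems together. Besides basic Sturm--Liouville theory, we quote two facts.
The first concerns bounded energies only.

\smallskip\noindent
\emph{The decaying solution} \cite[Theorem~6.1]{Sib}. There is an entire function $U(z,E)$,
real for real arguments, such that $\partial_z^2U=(z^m-E)U$ and
\[
U(z,E)=\exp\Big(-\frac{2}{m+2}\,z^{(m+2)/2}(1+o(1))\Big)
\]
as $z\to\infty$ in $|\arg z|\leq\pi/(m+2)$, locally uniformly in $E$. By Cauchy's inequalities,
$U$ and its partial derivatives decay exponentially in $|\arg z|\leq\alpha$.

\smallskip\noindent
\emph{Laplace's method} \cite[Chapter~3]{Olv}. Let $G$ and $\varphi$ be smooth real functions
on a compact interval. If $\varphi$ attains its maximum only at an interior point $\xi$, and
$\varphi''(\xi)<0$, then $h^{-1/2}e^{-2\varphi(\xi)/h}\int Ge^{2\varphi/h}dx$ has an asymptotic
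expansion in powers $h^j$, $j\geq0$, as $h\to0^+$, with constant term
$G(\xi)\sqrt{\pi/|\varphi''(\xi)|}$.

\smallskip\noindent
The leading asymptotics of the zeros of $Ai$ will serve only to evaluate $K(\theta)$.

\subsection{Reduction to two integrals}

This step follows \cite{Dav,Hen2}. Let $u$ be an eigenfunction of $\CA(m,\theta)$, with
eigenvalue $e^{2i\alpha}E$. On $\R^+$ it solves the same equation as $U(e^{i\alpha}x,E)$. Their
Wronskian is constant and integrable, so they are proportional. Hence $u$ is unique up to a
factor, and is even or odd. It follows that $e^{2i\alpha}E$ is an eigenvalue if and only if
$U(0,E)\,\partial_zU(0,E)=0$. This condition does not involve $\theta$. Thus
$\lambda_n=e^{2i\alpha}E_n$, where $0<E_1<E_2<\cdots$ are the eigenvalues of the selfadjoint
operator $\CA(m,0)$. By Sturm's oscillation theorem, $U(0,E_n)=0$ exactly when $n$ is even.

Rotating the contour gives $\int_\R u^2\neq0$, because $U(\cdot,E_n)$ is real on $\R$. Since
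$\bar u$ is an eigenfunction of the adjoint, $u$ is not in the range of
$\CA(m,\theta)-\lambda_n$. So $\Pi_n$ has rank one, $\Pi_nf=u\int fu/\int u^2$, and
$\kappa_n=\int|u|^2/|\int u^2|$.

For \emph{every} $E>0$, put
\[
t=\frac1h=E^{\frac{m+2}{2m}},\qquad\psi(z)=U(E^{1/m}z,E),\qquad X=\psi(0),\qquad Y=h\psi'(0).
\]
Then $(X,Y)\in\R^2\setminus\{0\}$ depends smoothly on $t$, and
\[
h^2\psi''=Q\psi,\qquad Q(z)=z^m-1 .
\]
The values $t_n$ corresponding to the $E_n$ are the zeros of $XY$, with $X=0$ for even $n$ and
$Y=0$ for odd $n$. At $t=t_n$,
\begin{equation}\label{quotient}
\kappa_n(m,\theta)=\frac{\int_0^\infty|\psi(e^{i\alpha}x)|^2\,dx}{\int_0^\infty\psi(x)^2\,dx}.
\end{equation}

We shall compare both integrals with the same combination of $X$ and $Y$. The Riccati equation
\begin{equation}\label{riccati}
hw'+w^2=Q
\end{equation}
has a unique formal solution $w=\sum_{j\geq0}h^jw_j$ with $w_0=ip$. Its coefficients are
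holomorphic in $\Omega$, being given by $2w_0w_j=-w_{j-1}'-\sum_{0<k<j}w_kw_{j-k}$. In
particular $w_1=-w_0'/(2w_0)=-Q'/(4Q)$.

Fix $N\geq3$. A superscript $[N]$ will mean that a series is truncated after the power $h^N$.
All estimates are for small $h$, with constants depending only on $m$, $\theta$ and $N$. Define
\[
\omega=w^{[N]}(0)=i+hw_1(0)+\CO(h^2),\qquad Z=\omega X-Y .
\]
Note that $w_1(0)$ is real, and that $|Z|^2=(1+\CO(h))(X^2+Y^2)$. If $m$ is even, then
$-\overline{w(-\bar z)}$ is a formal solution of \eqref{riccati} with the same first term as
$w$, so it equals $w$. Therefore
\begin{equation}\label{even}
\Re\omega=0\quad\text{if $m$ is even.}
\end{equation}

\subsection{The integral on the ray}

\begin{lemma}\label{ray}
We have $\varphi(\xi)>0$, and there are real constants $B_j$ such that, for $t=t_n$,
\[
\int_0^\infty|\psi(e^{i\alpha}x)|^2dx
=|Z|^2\sqrt h\,e^{2\varphi(\xi)/h}\Big(\sum_{j=0}^{N-1}B_jh^j+\CO(h^N)\Big),
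\]
with $B_0=\sqrt\pi\,(8m\sqrt\mu\,\xi^{m-1}\sin\theta)^{-1/2}$.
\end{lemma}

\begin{proof}
The function $y(x)=\psi(e^{i\alpha}x)$ satisfies $h^2y''=Wy$, where
\[
W=e^{i\theta}x^m-e^{2i\alpha},\qquad \Im W=(x^m-\xi^m)\sin\theta,\qquad W(\xi)=-\mu<0 .
\]
Put $v(x)=e^{i\alpha}w^{[N]}(e^{i\alpha}x)=\sum_{j\leq N}h^jv_j(x)$, so that
$hv'+v^2=W+\CO(h^{N+1})$ on $[0,3\xi]$. For $x\geq0$, the number $v_0^2=W$ never lies in
$[0,+\infty)$. As $\Im v_0(0)=\cos\alpha>0$, we have $\Im v_0>0$ throughout. Hence
\[
\varphi'=-\Re v_0=-\frac{\Im W}{2\Im v_0}
\]
is positive on $[0,\xi)$ and negative beyond $\xi$. In particular $\varphi(\xi)>0$, and
$\varphi''(\xi)=-m\xi^{m-1}\sin\theta/(2\sqrt\mu)$.

\smallskip
\emph{The flux.} The function $J=h^2\Im(\bar yy')$ vanishes at infinity, and also at $0$
because $XY=0$. Its derivative $|y|^2\Im W$ is nonpositive before $\xi$ and nonnegative after.
So $J\leq0$. Setting $F=vy-hy'$, we get
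\[
\Im(\bar yF)=|y|^2\Im v-J/h\geq|y|^2\Im v .
\]
Thus $|y|\leq C|F|$ on $[0,3\xi]$. Since $y$ and $y'$ have no common zero, $F$ does not vanish
there, and \emph{the ratio $s=y/F$ is bounded uniformly in $h$}.

\smallskip
\emph{Two first order equations.} From $hF'=-vF+(hv'+v^2-W)y$ and $hy'=vy-F$, the bound on $s$
gives
\begin{equation}\label{firstorder}
hF'/F=-v+\CO(h^{N+1}),\qquad hs'=2vs-1+\CO(h^{N+1})
\end{equation}
on $[0,3\xi]$. We integrate the first equation, using $F(0)=e^{i\alpha}Z$,
$v_1=-v_0'/(2v_0)$ and $|v_0(0)|=1$:
\begin{equation}\label{F}
|F(x)|^2=|Z|^2\,|v_0(x)|\,e^{2\varphi(x)/h}
\exp\Big(-2\sum_{j=2}^Nh^{j-1}\Re\int_0^xv_j+\CO(h^N)\Big).
\end{equation}
Matching powers of $h$ gives smooth functions $s_j$, with $s_0=1/(2v_0)$, such that
$\sum_{j\leq N}h^js_j$ also satisfies the second relation in \eqref{firstorder}. The difference
$d=s-\sum_{j\leq N}h^js_j$ is bounded, and $hd'=2vd+\CO(h^{N+1})$. By variation of constants,
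\[
|d(x)|\leq Ce^{2(\varphi(x_0)-\varphi(x))/h}
+Ch^N\Big|\int_{x_0}^xe^{2(\varphi(\tau)-\varphi(x))/h}\,d\tau\Big|
\]
for $x_0,x\in[0,3\xi]$. Take $x_0=0$ if $\xi/2\leq x\leq\xi$, and $x_0=3\xi$ if
$\xi\leq x\leq2\xi$. In both cases $\varphi$ increases on the way from $x_0$ to $x$, by at least
a fixed positive amount. So $d=\CO(h^N)$ on $[\xi/2,2\xi]$. On this interval we have therefore
\[
|y|^2=|s|^2|F|^2=|Z|^2e^{2\varphi/h}\Big(\sum_{j=0}^{N-1}h^jG_j+\CO(h^N)\Big),
\]
with smooth real functions $G_j$ and $G_0=1/(4|v_0|)$. Since $G_0(\xi)=1/(4\sqrt\mu)$, Laplace's
method gives the stated expansion for $\int_{\xi/2}^{2\xi}|y|^2$.

\smallskip
\emph{The two ends.} We have
\[
\int_0^{\xi/2}|y|^2\leq C\max_{[0,\xi/2]}|F|^2,\qquad
\Im W(2\xi)\int_{2\xi}^\infty|y|^2\leq-J(2\xi)\leq C|F(2\xi)|^2 .
\]
By \eqref{F}, both are exponentially small compared with $|Z|^2e^{2\varphi(\xi)/h}$.
\end{proof}

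\subsection{The integral on the real axis and the eigenvalues}

Here $t$ is a continuous parameter, and a dot denotes $\partial_t=-h^2\partial_h$. The next lemma
evaluates the denominator of \eqref{quotient}. It also says that $Y/X$ and $\omega$ nearly
satisfy the same real Riccati equation in $t$.

\begin{lemma}\label{real}
There are real polynomials $a,b,c$ in $h$, with $a=I+\CO(h^2)$ and $c=I+\CO(h^2)$, such that
\begin{align}
\int_0^\infty\psi^2&=\frac{m+2}{2m}\,(aX^2+cY^2)\,(1+\CO(h^N))\quad\text{if }XY=0,\label{norm}\\
X\dot Y-Y\dot X&=aX^2+bXY+cY^2+\CO(h^N)|Z|^2,\label{XY}\\
\dot\omega&=a+b\omega+c\omega^2+\CO(h^N).\label{omega}
\end{align}
\end{lemma}

\begin{proof}
For smooth $\chi$, let $L\chi=2Q\chi'+Q'\chi-\frac12h^2\chi'''$. Differentiation gives
\[
\Big(\chi\,(h^2\psi'^2-Q\psi^2)-h^2\chi'\psi\psi'+\tfrac12h^2\chi''\psi^2\Big)'=-\psi^2L\chi .
\]
If $\chi$ and its derivatives grow at most polynomially, it follows that
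\begin{equation}\label{parts}
\int_0^\infty\psi^2L\chi=\chi(0)(X^2+Y^2)-h\chi'(0)XY+\tfrac12h^2\chi''(0)X^2 .
\end{equation}

We now solve $Lg=1$ formally. Let $C_b^\infty$ be the space of smooth real functions on
$[0,+\infty)$ which are bounded together with each derivative. Write $Q=(x-1)q$, with
$q=1+x+\dots+x^{m-1}$. For $r\in C_b^\infty$, the equation $2Q\chi'+Q'\chi=r$ has the
integrating factor $|Q|^{-1/2}$. Integrating from $1$, on either side, gives the solution
\[
(Tr)(x)=\frac1{2\sqrt{q(x)}}\int_0^1\Big(\frac r{\sqrt q}\Big)\big(1+\tau(x-1)\big)\,
\frac{d\tau}{\sqrt\tau}.
\]
Since $q^{-1/2}\in C_b^\infty$, this formula shows that $Tr\in C_b^\infty$; in particular there
is no singularity at $x=1$. Define
\[
g_0=T1,\qquad g_{j+1}=\tfrac12T(g_j'''),\qquad g=\sum_{j\geq0}h^{2j}g_j,\qquad
f=\frac2{m+2}(mg-x).
\]
Then $Lg=1$ and, because $Lx=(m+2)Q+m$, also $Lf=-2Q$. Truncation leaves a single error term,
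a multiple of some $g_j'''$. Thus, uniformly on $[0,+\infty)$,
\[
Lg^{[N]}=1+\CO(h^N),\qquad Lf^{[N]}=-2Q+\CO(h^N).
\]
Let $a$, $b$, $c$ be the values at $x=0$ of
\[
f^{[N]}+\tfrac12h^2(f^{[N]})'',\qquad-h-h(f^{[N]})',\qquad f^{[N]} .
\]
The first term $f_0$ of $f$ satisfies $(pf_0)'=-p$ on $[0,1)$, and $pf_0$ tends to $0$ at $1$.
So $f_0(0)=I$, and $a$ and $c$ are $I+\CO(h^2)$.

Taking $\chi=g^{[N]}$ in \eqref{parts} proves \eqref{norm}. It also shows that
$\int_0^\infty\psi^2=\CO(|Z|^2)$ for all large $t$.

Next, $\psi''=t^2Q\psi$ implies $(\psi\dot\psi'-\psi'\dot\psi)'=2tQ\psi^2$. Integrating, with
$\psi'(0)=tY$, we get
\[
X\dot Y-Y\dot X=-hXY-2\int_0^\infty Q\psi^2 .
\]
So \eqref{XY} follows from \eqref{parts} with $\chi=f^{[N]}$.

Finally we repeat these two computations for the formal series $w$, on $[0,1)$. Equation
\eqref{riccati} and its derivative in $t$, namely $h\dot w'+2w\dot w=h^2w'$, give
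\begin{align*}
(h\partial_x+2w)\big(f(w^2-Q)-hf'w+\tfrac12h^2f''\big)&=-hLf=2hQ,\\
(h\partial_x+2w)(\dot w+hw)&=2h(hw'+w^2)=2hQ .
\end{align*}
The operator $h\partial_x+2w$ is injective on formal series, since it multiplies the lowest
nonzero coefficient by $2ip$. Hence $\dot w+hw=f(w^2-Q)-hf'w+\frac12h^2f''$. Setting $x=0$ and
truncating gives \eqref{omega}.
\end{proof}

\begin{lemma}\label{quant}
There are real constants $\nu$ and $\tau_{j,\ell}$ such that
\[
t_n=\frac\pi{2I}(n-\nu)+\sum_{j=1}^{N-2}\tau_{j,\ell}\,n^{-j}+\CO(n^{1-N}).
\]
We have $\tau_{1,1}-\tau_{1,0}=-2w_1(0)/\pi$. If $m$ is even, then $\tau_{j,0}=\tau_{j,1}$ for
all $j$.
\end{lemma}

\begin{proof}
For large $t$, let $\Phi(t)$ be a continuous argument of $Z$. Then
\[
|Z|^2\dot\Phi=\Im(\bar Z\dot Z)
=(X\dot Y-Y\dot X)\Im\omega+X^2\Im(\bar\omega\dot\omega)-XY\Im\dot\omega .
\]
By \eqref{omega}, up to $\CO(h^N)$ we have $\Im(\bar\omega\dot\omega)=(c|\omega|^2-a)\Im\omega$
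and $\Im\dot\omega=(b+2c\Re\omega)\Im\omega$. When we insert \eqref{XY}, the terms in $a$ and
$b$ cancel, and those in $c$ add up to $c|Z|^2\Im\omega$. Thus
\[
\dot\Phi=c\Im\omega+\CO(h^N).
\]
The polynomial $c\Im\omega$ is $I+\CO(h^2)$, so no logarithm appears on integration:
\begin{equation}\label{Phi}
\Phi(t)=It+\sum_{j=0}^{N-2}\gamma_jt^{-j}+\CO(t^{1-N}).
\end{equation}

Let $\delta=\pi/2-\arg\omega=hw_1(0)+\CO(h^2)$, a real analytic function of $h$ near $0$. We have
$X=0$ if and only if $Z$ is real, and $Y=0$ if and only if $Z/\omega$ is real. So the large
zeros of $XY$ are the solutions of
\[
\Phi(t)+\ell(k)\,\delta(t)=k\pi/2,\qquad k\in\mathbb Z,
\]
where even $k$ corresponds to $X=0$. The derivatives of $\Phi$ and $\Phi+\delta$ tend to $I>0$.
Hence each large $k$ gives exactly one solution, and these solutions increase with $k$ because
$\delta\to0$. Consequently there is a fixed integer $n_0$ such that, for large $n$, the zero
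$t_n$ corresponds to $k=n+n_0$. This integer is even, since $X(t_n)=0$ for even $n$. Therefore
\[
\Phi(t_n)+\ell(n)\,\delta(t_n)=(n+n_0)\pi/2 .
\]
With \eqref{Phi}, this gives $t_n=\frac\pi{2I}(n-\nu)+\CO(1/n)$, where $\nu=2\gamma_0/\pi-n_0$.
Repeated substitution gives the further terms, starting with
$\tau_{1,\ell}=-\frac2\pi(\gamma_1+\ell w_1(0))$. If $m$ is even, then $\delta=0$ by
\eqref{even}, so $\ell$ plays no role.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
At $t=t_n$ we have $|Z|^2=Y^2$ if $n$ is even, and $|Z|^2=|\omega|^2X^2$ if $n$ is odd. So
\eqref{norm} reads
\[
\int_0^\infty\psi^2=\frac{m+2}{2m}\,|Z|^2\big(D_\ell(h)+\CO(h^N)\big),\qquad
D_0=c,\quad D_1=\frac a{|\omega|^2}.
\]
Both $D_\ell$ are real rational functions of $h$, equal to $I+\CO(h^2)$. If $m$ is even, then
\eqref{even} and the real part of \eqref{omega} give $D_1=D_0+\CO(h^N)$. By \eqref{quotient} and
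Lemma~\ref{ray},
\begin{equation}\label{final}
\kappa_n(m,\theta)=\frac{2m}{m+2}\;\frac{e^{2\varphi(\xi)t_n}}{\sqrt{t_n}}
\left(\frac{\sum_{j<N}B_jt_n^{-j}}{D_\ell(1/t_n)}+\CO(t_n^{-N})\right).
\end{equation}
Inserting Lemma~\ref{quant} gives \eqref{expansion} up to a relative error $\CO(n^{1-N})$, with
\begin{equation}\label{K}
K(m,\theta)=\frac{e^{-\rho\nu}}{m+2}
\left(\frac{m}{I\sqrt\mu\,\xi^{m-1}\sin\theta}\right)^{1/2},
\end{equation}
and with coefficients independent of $\ell$ when $m$ is even. The integer $N$ is arbitrary, and
by uniqueness of asymptotic expansions the coefficients do not depend on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{airy}]
For $m=1$ we have $I=2/3$, and $W(\xi)=-\mu$ means that $1-\xi e^{i\alpha}=\mu e^{-2i\alpha}$.
Hence
\[
\varphi(\xi)=\tfrac23\Im\big(1-\mu^{3/2}e^{-i\theta}\big)=\tfrac23\mu^{3/2}\sin\theta,
\qquad\rho=C(\theta).
\]
As $U(z,E)$ is a multiple of $Ai(z-E)$, the number $-E_{2j}$ is the $j$-th zero of $Ai$. So
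$t_{2j}=E_{2j}^{3/2}=\frac{3\pi}8(4j-1)+o(1)$ by \cite[\S10.4]{AbrSteg}, that is, $\nu=1/2$.
Then \eqref{K} becomes $K(1,\theta)=e^{-C(\theta)/2}K(\theta)$.

Since $D_1-D_0=\CO(h^2)$, only the exponential in \eqref{final} depends on $\ell$ at relative
order $1/n$. With $w_1(0)=1/4$, Lemma~\ref{quant} yields
\[
\beta_{1,1}-\beta_{1,0}=2\varphi(\xi)(\tau_{1,1}-\tau_{1,0})
=-\frac{\varphi(\xi)}\pi=-\frac{2C(\theta)}{3\pi^2}.\qedhere
\]
\end{proof}

For the harmonic oscillator, $I=\pi/4$ and $t_n=2n-1$, so that again $\nu=1/2$. We recover the
rate of Davies and Kuijlaars \cite{DavKui}, together with its prefactor:
\[
\kappa_n(2,\theta)=\frac{e^{\rho(n-1/2)}}{\sqrt{2\pi n\sin(\theta/2)}}\,\big(1+\CO(1/n)\big),
\qquad\rho=4\varphi\Big(\frac1{\sqrt{2\cos(\theta/2)}}\Big).
\]

\section{Eigenfunction expansions}

Two consequences drawn in \cite{Hen1,Hen2} for even exponents now follow for odd ones in the
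same way. The first goes back to Davies \cite{Dav}.

\begin{corollary}
Let $m\geq3$ be an integer and $0<|\theta|<\pi$. The eigenfunctions of $\CA(m,\theta)$ are not
a Schauder basis of $L^2(\R)$. Nevertheless $\sum_n\|e^{-s\lambda_n}\Pi_n\|<\infty$ for every
$s>0$.
\end{corollary}

\begin{proof}
The coordinate projections of a basis are uniformly bounded, whereas $\kappa_n\to+\infty$. On
the other hand $\kappa_n=\CO(e^{\rho n})$, while $\Re\lambda_n=t_n^{2m/(m+2)}\cos2\alpha$ grows
faster than linearly by Lemma~\ref{quant}.
\end{proof}

\end{document}
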